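\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm}
\usepackage{framed}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathcal S}
\newcommand{\sR}{\mathcal R}
\newcommand{\sN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\range{range}
\DeclareMathOperator\maxInvP{maxInvP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Maximal Inverse Precision in Detailed-Balance Reaction Networks:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Precision} of a reaction network describes how nearly an output
concentration returns to its old value after a step in an input
concentration. For detailed-balance, mass-action networks, de Greef, Masroor,
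Peletier, and Pendavingh determined the supremum of the inverse Precision over
all parameters. It equals each of two finite maxima, one over elementary
conservation laws and one over elementary net reactions.

We give a short, self-contained proof. Conservation laws yield a lower bound,
and net reactions an upper bound. These bounds live in complementary subspaces,
and exchanging the subspaces shows that they coincide. The argument needs no
matroid bases, determinants, or linear programming.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stoichiometry and Precision}

Since the work of Horn and Jackson~\cite{HJ72} it has been understood that the
stationary states of a detailed-balance network are closely tied to its
stoichiometry. The same is true of the way these states respond to a change in
supply. Shinar, Alon, and Feinberg~\cite{SAF09} bound such responses from below
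in terms of the network structure, and Akef et al.~\cite{ASVS26} show that
dimerization networks cannot amplify at equilibrium.

De Greef, Masroor, Peletier, and Pendavingh~\cite{GMPP16} came to this subject
through sensory adaptation. Add a little of an input species to a network at
rest, and let it settle. The relative change of an output species, divided by
the relative size of the input step, is the \emph{inverse Precision}. A fast
subnetwork with large inverse Precision produces a large transient response,
which leads to the question
\begin{quote}
Q. For a given stoichiometry, how large can the inverse Precision be?
\end{quote}

The main theorem of~\cite{GMPP16} answers this twice: by a maximum $\ell$ over
the conservation laws of minimal support, and by a maximum $\rho$ over the net
reactions of minimal support. Its proof establishes an upper bound by $\ell$, a
matching lower bound, and the identity $\ell=\rho$ in three separate arguments.
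Here we prove only
\begin{equation}
\label{eq:idea}
\ell\ \leq\ \text{supremum of the inverse Precision}\ \leq\ \rho .
\end{equation}
Each inequality takes one paragraph. Nothing more is needed, because $\ell$ and
$\rho$ trade places on passing to the orthogonal complement, so that
\eqref{eq:idea} also gives $\rho\leq\ell$.

\subsection{Content of this paper}

Section~\ref{sec:setup} fixes the definitions and expresses the Precision
through a linear system. The theorem and its proof are in
Section~\ref{sec:results}. Section~\ref{sec:matroid} traces the ingredients to
their sources, and Section~\ref{sec:discussion} compares the proof with the
other available arguments.

\section{Setup}
\label{sec:setup}

We write $\R_+=(0,\infty)$, and $e_s$ for a unit vector. Quotients and
logarithms of vectors are taken coordinatewise.

\subsection{Mass-action and detailed balance}

A network consists of a finite set $\sS$ of species and a finite set $\sR$ of
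reactions. The two sides of reaction $r$ have coefficient vectors
$\alpha_r,\beta_r\in[0,\infty)^\sS$, and $\sN$ is the matrix with columns
$\alpha_r-\beta_r$. We call the elements of $W:=\range(\sN)$ \emph{net
reactions}, and those of $W^\perp$ \emph{conservation laws}. For parameters
$(\overline c,k)\in\R_+^\sS\times\R_+^\sR$ the concentrations evolve by
\begin{equation}
\label{eq:ode}
\dot c=-\sum_{r\in\sR}k_r(a_r-b_r)(\alpha_r-\beta_r),
\qquad
a_r:=\prod_{s\in\sS}\Bigl(\frac{c_s}{\overline c_s}\Bigr)^{\alpha_{sr}},
\quad
b_r:=\prod_{s\in\sS}\Bigl(\frac{c_s}{\overline c_s}\Bigr)^{\beta_{sr}}.
\end{equation}
The next lemma is classical~\cite{HJ72}; we include the usual argument.

\begin{lemma}[Relaxation]
\label{lem:relax}
For $\gamma$ near $\overline c$, the solution of~\eqref{eq:ode} starting at
$\gamma$ converges to a point $\hat c\in\R_+^\sS$ with
\begin{equation}
\label{eq:stationary}
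\log(\hat c/\overline c)\in W^\perp,\qquad \hat c-\gamma\in W.
\end{equation}
Moreover $\hat c\to\overline c$ as $\gamma\to\overline c$.
\end{lemma}

\begin{proof}
Let $F(c)=\sum_s\bigl(c_s\log(c_s/\overline c_s)-c_s+\overline c_s\bigr)$. As
$\eta\downarrow0$, the sets $\{F\leq\eta\}$ are eventually compact in
$\R_+^\sS$ and shrink to $\{\overline c\}$. Along solutions,
$\dot F=-\sum_rk_r(a_r-b_r)(\log a_r-\log b_r)\leq0$, with equality only if
$\log(c/\overline c)\in W^\perp$. By LaSalle's invariance principle, every limit
point satisfies~\eqref{eq:stationary} and lies in $\{F\leq F(\gamma)\}$. Two such
points $c,c'$ have $(c-c')\cdot(\log c-\log c')=0$, and so coincide.
\end{proof}

\subsection{Precision and the response vector}

Fix an input species $i$ and an output species $o\neq i$.

\begin{definition}[Precision, as in~\cite{GMPP16}]
Let $\hat c$ be the limit in Lemma~\ref{lem:relax} for
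$\gamma=\overline c+\e e_i$. The \emph{inverse Precision} and its supremum are
\begin{equation}
\label{eq:P}
P^{-1}:=\lim_{\e\to0}
\frac{\log(\hat c_o/\overline c_o)}{\log(\gamma_i/\overline c_i)},
\qquad
\maxInvP:=\sup\bigl\{P^{-1}:(\overline c,k)\in\R_+^\sS\times\R_+^\sR\bigr\}.
\end{equation}
\end{definition}

It will be useful to let some concentrations vanish. Call
$c\in[0,\infty)^\sS$ \emph{admissible} if no nonzero vector of $W^\perp$ is
supported in $\{s:c_s=0\}$. Every $c\in\R_+^\sS$ is admissible.

\begin{lemma}[Response vector]
\label{lem:response}
Let $W$ be any subspace of $\R^\sS$. For admissible $c$ there is exactly one
vector $u=u(c)$ with
\begin{equation}
\label{eq:u}
u\in W^\perp,\qquad \diag(c)(u-e_i)\in W,
\end{equation}
and it depends continuously on $c$.
\end{lemma}

\begin{proof}
The second condition says that $\sum_sc_su_sx_s=c_ix_i$ for all $x\in W^\perp$.
The form on the left is positive definite on $W^\perp$, so this is a nonsingular
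square linear system for $u$, with coefficients continuous in~$c$.
\end{proof}

\begin{lemma}[Precision as a response]
\label{lem:link}
$P^{-1}=u_o(\overline c)$.
\end{lemma}

\begin{proof}
Put $\tau=\log(\gamma_i/\overline c_i)$ and
$u=\tau^{-1}\log(\hat c/\overline c)\in W^\perp$, so that
$u-e_i=\tau^{-1}\log(\hat c/\gamma)$. By the mean value theorem,
$\hat c_s-\gamma_s=m_s\log(\hat c_s/\gamma_s)$ for some $m_s$ between $\gamma_s$
and $\hat c_s$. Hence $\diag(m)(u-e_i)=\tau^{-1}(\hat c-\gamma)\in W$, that is,
$u=u(m)$. The quotient in~\eqref{eq:P} is therefore $u_o(m)$, and
$m\to\overline c$ as $\e\to0$.
\end{proof}

\section{Results: The maximal inverse Precision}
\label{sec:results}

A nonzero vector of a subspace is \emph{elementary} if no nonzero vector of that
subspace has strictly smaller support, in the sense of inclusion. Elementary
vectors with equal support are proportional, since otherwise a combination of
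them would have smaller support. Thus, for any subspace $W\subseteq\R^\sS$ and
any $i\neq o$, the following are maxima of finite sets:
\begin{align*}
\ell(W,i,o)&:=\max\{g_o:\ g\text{ elementary in }W^\perp\text{ with }g_i=1,
  \text{ or }g=0\},\\
\rho(W,i,o)&:=\max\{h_i:\ h\text{ elementary in }W\text{ with }h_o=-1,
  \text{ or }h=0\}.
\end{align*}

\begin{theorem}[{Maximal inverse Precision, \cite[Theorem~3.2]{GMPP16}}]
\label{th:main}
For every network and all species $i\neq o$, with $W=\range(\sN)$,
\begin{align*}
\maxInvP
&=\sup\Bigl\{u_o:\ u-e_i=\diag\Bigl(\frac1{\overline c}\Bigr)w,\
   \overline c\in\R_+^\sS,\ w\in W,\ u\in W^\perp\Bigr\}\\
&=\ell(W,i,o)=\rho(W,i,o).
\end{align*}
\end{theorem}

\begin{framed}
\noindent\textbf{Example A} (from~\cite[Section~3]{GMPP16}). Take $i=1$ and
$o=5$ in
\[
X_2+X_3\leftrightharpoons X_4,\qquad
X_2+2X_5\leftrightharpoons 2X_3+X_6,\qquad
2X_1+X_2\leftrightharpoons X_6.
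\]
The conservation laws with first coordinate $1$ are the vectors
$(1,x,y,x+y,1+y,2+x)$. Such a vector is elementary when its zero coordinates
determine $x$ and $y$, which forces $y\in\{-1,0,2\}$. So $\maxInvP=3$. The
maxima $\ell$ and $\rho$ are attained at $g=(1,-2,2,0,3,0)$ and
$h=(3,0,0,1,-1,-1)$.
\end{framed}

The theorem follows from two lemmas. In both, $W$ is an arbitrary subspace of
$\R^\sS$ and $i\neq o$ are arbitrary indices.

\begin{lemma}[Upper bound]
\label{lem:upper}
$u_o(c)\leq\rho(W,i,o)$ for every $c\in\R_+^\sS$.
\end{lemma}

\begin{proof}
Write $u=u(c)$ and $z=u-e_i$. Since $\rho\geq0$, we may assume $z_o=u_o>0$. The
set
\[
H:=\{h\in W:\ h_o=-1,\ \ h_sz_s\leq0\text{ for all }s\}
\]
contains $-\diag(c)z/(c_oz_o)$. Every $h\in H$ is orthogonal to $u$, and so
\begin{equation}
\label{eq:key}
u_o=-h_oz_o\leq-h\cdot z=h_i .
\end{equation}
It remains to see that an $h\in H$ of minimal support is elementary. If it is
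not, then $W$ contains a vector $v$, not a multiple of $h$, with
$\supp v\subseteq\supp h$. Adding a multiple of $h$, we arrange that $v_o=0$.
Let $t$ be the real number closest to $0$ for which $h+tv$ vanishes somewhere on
$\supp h$. No coordinate has changed sign, so $h+tv\in H$, contradicting
minimality.
\end{proof}

\begin{lemma}[Lower bound]
\label{lem:lower}
$\sup\{u_o(c):c\in\R_+^\sS\}\geq\ell(W,i,o)$.
\end{lemma}

\begin{proof}
If $e_i\in W^\perp$, then $u(c)=e_i$ and $e_i$ is the only elementary vector of
$W^\perp$ with $i$-th coordinate~$1$, so both sides vanish. Otherwise let $g$
attain the maximum $\ell$, and put $T=\supp(g-e_i)$. No nonzero vector of
$W^\perp$ is supported in $T$, because either $g=0$ and $T=\{i\}$, or $g$ is
elementary and $T=\supp g\setminus\{i\}$. Let $c^\delta$ equal $\delta$ on $T$
and $1$ elsewhere. Then $c^0$ is admissible and $\diag(c^0)(g-e_i)=0$, so
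$u(c^0)=g$. By Lemma~\ref{lem:response}, $u(c^\delta)\to g$ as
$\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first equality is Lemma~\ref{lem:link}, and the supremum in it is
$\sup\{u_o(c):c\in\R_+^\sS\}$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
\ell(W,i,o)\ \leq\ \sup_{c\in\R_+^\sS}u_o(c)\ \leq\ \rho(W,i,o)
\]
for every triple $(W,i,o)$. Let $J$ change the sign of coordinate $o$, and
consider the triple $(JW^\perp,o,i)$, noting that $(JW^\perp)^\perp=JW$. The
maps $h\mapsto Jh$ and $g\mapsto-Jg$ preserve supports, and substituting them in
the definitions gives the two equalities in
\[
\rho(W,i,o)=\ell(JW^\perp,o,i)\ \leq\ \rho(JW^\perp,o,i)=\ell(W,i,o).
\]
Hence equality holds throughout.
\end{proof}

\begin{remark}[Chemical interpretation]
Up to the factor $\tau$, the vector $z$ is the change in chemical potential
during relaxation. The vectors $h\in H$ are net reactions that undo part of this
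relaxation, and~\eqref{eq:key} is the equilibrium condition for $h$ with all but
one of its nonnegative terms dropped. In Lemma~\ref{lem:lower} the species
outside $T$ act as buffers. They hold the chemical potentials at their values
just after the step, and these values determine the remaining ones.
\end{remark}

\begin{framed}
\noindent\textbf{Example A (continued).} Here $T=\{2,3,5\}$, and
solving~\eqref{eq:u} at $\overline c=c^\delta=(1,\delta,\delta,1,\delta,1)$
gives
\[
P^{-1}=\frac{3+3\delta+\delta^2}{1+22\delta+13\delta^2+\delta^3}
\ \longrightarrow\ 3\qquad\text{as }\delta\downarrow0 .
\]
At $\delta=1$ we have $z=\frac1{37}(-29,-5,-1,-6,7,11)$. The elementary vector
$h=(3,0,0,1,-1,-1)$ lies in $H$, and~\eqref{eq:key} reads
$\frac7{37}\leq\frac{87+6+7+11}{37}=3$.
\end{framed}

\section{Matroid theory and the origin of the two bounds}
\label{sec:matroid}

The supports of the elementary vectors of $W^\perp$ and $W$ are the circuits of
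a pair of dual matroids. The last step of Lemma~\ref{lem:upper} finds one
elementary vector with compatible signs through a given coordinate. This is the
standard step behind the conformal decomposition theorem of
Fulkerson~\cite{Ful68} and Rockafellar~\cite{Roc69}. A similar reduction of
support, carried out in $W^\perp$, occurs in~\cite[Lemma~3.5]{GMPP16}.

When $W$ is the cycle space of a graph, \eqref{eq:u} describes resistors with
conductances $c$ and a unit voltage source in branch $i$.
Inequality~\eqref{eq:key} is then Kirchhoff's voltage law on a loop that follows
the current through branch $o$. This is the idea of the graph-theoretic proofs
of the `no-gain' property of resistor networks; see~\cite{Wol70}.

The vector $u(c)$ is also the weighted least-squares approximation of $e_i$ in
$W^\perp$, and sending weights to zero is a familiar way to obtain extremal
weighted projections~\cite{Ste89,OLe90}. That small concentrations single out an
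elementary vector is observed, for Example~A, in~\cite{GMPP16}. The
system~\eqref{eq:u} and the statement of Lemma~\ref{lem:link} come from that
paper as well.

\section{Summary and Discussion}
\label{sec:discussion}

\subsection{Summary}

Once the Precision has been written as a coordinate of the response vector,
question Q is settled by three observations:
\begin{enumerate}
\item an elementary net reaction that opposes the relaxation bounds the response
from above (Lemma~\ref{lem:upper});
\item an elementary conservation law with $g_i=1$ is itself a response, at
concentrations equal to $0$ or $1$ (Lemma~\ref{lem:lower});
\item passing to the orthogonal complement exchanges the two bounds.
\end{enumerate}
The ingredients of (1) and (2) are classical. What we have not found in the
literature is the choice to take the two bounds in opposite subspaces, which
makes (3) sufficient.

\subsection{Discussion}

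The proof yields two small additions to the theorem.

\medskip
\emph{Finite steps.} The proof of Lemma~\ref{lem:link} identifies the quotient
in~\eqref{eq:P} with $u_o(m)$ before any limit is taken. Therefore, for every
$\e>0$ and every positive $\hat c$ satisfying~\eqref{eq:stationary},
\[
\hat c_o/\overline c_o\leq(1+\e/\overline c_i)^{\maxInvP}.
\]

\emph{Two concentration levels.} By Lemma~\ref{lem:lower}, the supremum is
approached by vectors $\overline c$ with at most two distinct entries. The
construction in~\cite{GMPP16} uses a hierarchy of small parameters, five of them
in Example~A.

\subsection{Comparison with~\cite{GMPP16} and~\cite{BT90,ENV21}}

The upper bound in~\cite{GMPP16} (Lemma~3.5 there) sets up a linear program over
$W^\perp$, shows that it is bounded, and proves that an optimizer of minimal
support is elementary and correctly normalized. In Lemma~\ref{lem:upper}
\emph{every} member of $H$ gives a bound, so there is no objective to optimize.
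The lower bound in~\cite{GMPP16} (Lemmas~3.6 and~3.7) builds a basis with its
fundamental circuits and cocircuits, and then corrects signs one species at a
time. Here it is the continuity of the solution of a linear system. The duality
statement (Lemma~3.8) uses the basis once more, whereas here it follows from the
two bounds.

Shorter proofs than the original can also be assembled from the literature on
linear programming. A weighted least-squares solution is a convex combination of
basic solutions, a fact that goes back to Jacobi and was rediscovered by Ben-Tal
and Teboulle~\cite{BT90}. That route gives explicit convex weights, which ours
does not. It requires Cramer's rule, the Cauchy--Binet formula, and the
translation between bases and elementary vectors in both $W$ and $W^\perp$.
Alternatively, one can decompose $u$ conformally in $W^\perp$. This bounds $u_o$
by $\ell$, and so still leaves the identity $\ell=\rho$ to be proved. The
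unsigned form of that identity is the self-duality of pairwise circuit
imbalances, which Ekbatani, Natura, and V\'egh~\cite[Section~3.3]{ENV21} prove by
putting a matrix in basis form. The argument of Section~\ref{sec:results} uses
none of these tools.

\end{document}
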